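\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathsf E}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\vb{\mathbf b}
\def\vc{\mathbf c}
\def\vt{\mathbf t}
\def\vv{\mathbf v}
\def\vw{\mathbf w}
\def\vz{\mathbf z}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\mand{\qquad\text{and}\qquad}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Matrices of given determinant]{On the number of matrices of given determinant over arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

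\begin{abstract}
Let $\cX$ be a set of $X$ real numbers. For $n\ge 4$, Shkredov and Shparlinski have shown that $O(X^{n^2-2+2/n})$ of the $n\times n$ matrices over $\cX$ have any given determinant. We reduce the exponent to $n^2-n+3/2-1/n+o(1)$, and to $13+1/8+o(1)$ for $n=4$. Geometric progressions show that it cannot be less than $n^2-n+1$. For $n=3$ we prove that a non-zero determinant occurs $O(X^{7-\eta})$ times, with an absolute constant $\eta>0$, whereas zero can occur $\gg X^7$ times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

Let $\cX\subseteq\R$ be a finite set of cardinality $X$. For $d\in\R$, let $D_n(\cX,d)$ count the $n\times n$ matrices with entries in $\cX$ and determinant $d$, and put
\[
D_n^*(\cX)=\max_{d\ne0}D_n(\cX,d)\mand D_n(\cX)=\max_{d\in\R}D_n(\cX,d).
\]
Trivially, $D_n(\cX)=O(X^{n^2-1})$.

Much more is known for sets with arithmetic structure. If $\cX$ consists of the integers in a symmetric interval, then $D_n(\cX,d)$ has order $X^{n^2-n}$ for a fixed integer $d\ne0$, by Duke, Rudnick and Sarnak~\cite{DRS}, and order $X^{n^2-n}\log X$ for $d=0$, by Katznelson~\cite{Kat}. Subsets of multiplicative groups of finite rank are treated by Manning, Ostafe and Shparlinski~\cite{MOS}.

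For arbitrary sets, Arutyunyan~\cite{Arut} has shown that the determinant takes $\gg X^{0.1\log n}$ distinct values. Shkredov and Shparlinski~\cite[Theorem~1.1]{ShSh} have proved that, for some absolute constant $\eta_0>0$,
\[
D_3^*(\cX)\ll X^{59/8-\eta_0},\qquad D_3(\cX)\ll X^{15/2},
\]
and that for $n\ge4$,
\[
D_n^*(\cX)\ll X^{n^2-13/8-\eta_0},\qquad D_n(\cX)\ll X^{n^2-2+2/n}.
\]
They conjecture in~\cite[Conjecture~4.1]{ShSh} that $D_n(\cX)\ll X^{n^2-c\log n}$ for some $c>0$. They also note that
\begin{equation}\label{eq:lower}
D_n(\cX,0)\gg X^{n^2-n+1}\qquad\text{for }\cX=\{2,4,\ldots,2^X\},
\end{equation}
as one sees by counting matrices with two proportional rows.

\subsection{Main result}

We assume that $X\ge3$ and write $A\lesssim B$ for $A\ll B(\log X)^{O(1)}$. Implied constants may depend on the dimension, but never on $\cX$ or $d$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eta>0$ such that the following bounds hold for every set $\cX\subseteq\R$ of cardinality $X$:
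\begin{itemize}
\item for $n=3$,
\[
D_3^*(\cX)\ll X^{7-\eta}\mand D_3(\cX)\lesssim X^7;
\]
\item for $n=4$,
\[
D_4(\cX)\lesssim X^{13+1/8};
\]
\item for $n\ge5$,
\[
D_n(\cX)\lesssim X^{n^2-n+3/2-1/n}.
\]
\end{itemize}
\end{theorem}

By~\eqref{eq:lower}, the exponent for $D_n(\cX)$ is optimal for $n=3$, is within $1/8$ of the optimal one for $n=4$, and is within less than $1/2$ of it for all $n$. We have not closed this gap for any $n\ge4$; see Section~\ref{sec:conj}. For $n=3$, only the determinant zero can reach the exponent $7$. The theorem also proves the conjecture of~\cite{ShSh}, with a saving linear in $n$, and shows that the determinant takes $\gtrsim X^{n-3/2+1/n}$ distinct values.

The idea of the proof for $n\ge4$ is as follows. Once $n-1$ rows are fixed, the last row lies on a hyperplane. If there are many more than $X^{n^2-n+1}$ matrices, then these hyperplanes contain many more than $X$ points of $\cX^n$. So they remain rich after the last coordinate is fixed, and such rich slices are rare. The main step is to use \emph{two} slices of the same hyperplane, so that this saving is gained twice. The slices are parallel, and we avoid paying twice for their common direction. That a line is determined by two of its slices is also the starting point of Bourgain's arithmetic approach to the Kakeya problem~\cite{Bour}.

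The difficulty is that the points in a slice need not span it, and the smaller flats which they do span need not be parallel. We overcome this by a polynomial argument in Section~\ref{sec:two}.

\section{Some results from geometric and additive combinatorics}

\subsection{Rich flats in Cartesian products}

A \emph{$j$-flat} is an affine subspace of dimension $j$, and its \emph{direction} is the linear subspace parallel to it. A flat is \emph{spanned by} a set $\cP$ if it is the affine hull of its intersection with $\cP$.

We need the theorems of Szemer\'edi and Trotter~\cite{SzTr} and of Elekes and T\'oth~\cite{ET}; see also~\cite[Theorems~1 and~2]{Lund}.

\begin{lemma}\label{lem:ST}
Let $\cP$ be a set of $N$ points.
\begin{itemize}
\item[(i)] If $\cP$ lies in the real affine or projective plane and $k\ge2$, then $O(N^2k^{-3}+Nk^{-1})$ lines contain at least $k$ points of $\cP$. Moreover, $\cP$ has $O(N^{4/3})$ incidences with any $N$ lines.
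\item[(ii)] If $\cP\subseteq\R^3$ and $k\ge3$, then there are $O(N^3k^{-4}+N^2k^{-2})$ planes $\Pi$ such that $\#(\Pi\cap\cP)\ge k$ and no line contains more than half of $\Pi\cap\cP$.
\end{itemize}
\end{lemma}

For Cartesian products, no non-degeneracy condition is needed. The proof uses cells, as in~\cite{ShSh,SoTo,SdZ}, but of several sizes, which play the role of successive minima.

\begin{lemma}\label{lem:flats}
Let $\cU\subseteq\R$ with $\#\cU\ll X$, let $\cP\subseteq\cU^s$, and let $0\le j\le s$ and $K\ge1$. The number of $j$-flats which are spanned by $\cP$ and contain at least $K$ points of $\cP$ is
\[
\lesssim \#\cP\, X^{sj}K^{-s-1}.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. Let $\rho^*$ be the least power of two with $\rho^*\ge\#\cU$. For each power of two $\rho\le\rho^*$, cut $\cU$, from left to right, into blocks of $\rho$ consecutive elements (the last block may be shorter). A \emph{$\rho$-cell} is a product of $s$ such blocks.

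If $\rho\le\rho'$, then the $\rho$-cells inside a given $\rho'$-cell are separated from each other by at most $s\rho'/\rho$ hyperplanes which avoid $\cU^s$. These hyperplanes cut an $i$-flat into $O((\rho'/\rho)^i)$ regions. Hence an $i$-flat meets $O((\rho'/\rho)^i)$ of these $\rho$-cells.

Let $\Phi$ be one of the flats to be counted, and put $\cS=\Phi\cap\cP$. For $\vw\in\cS$ and $0\le i\le j$, let $\rho_i$ be the largest $\rho$ such that the points of $\cS$ in the $\rho$-cell of $\vw$ span a flat of dimension at most $i$. Then
\[
1\le\rho_0\le\ldots\le\rho_{j-1}<\rho_j=\rho^*.
\]
This sequence is the same for all $\vw$ in some set $\cS'\subseteq\cS$ with $\#\cS'\gtrsim K$. A $\rho_0$-cell contains at most one point of $\cS'$. For $i\ge1$, the points of $\cS'$ in a $\rho_i$-cell lie on an $i$-flat, so they occupy $O((\rho_i/\rho_{i-1})^i)$ of the $\rho_{i-1}$-cells. Therefore
\begin{equation}\label{eq:mink}
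K\lesssim\prod_{i=1}^j\left(\frac{\rho_i}{\rho_{i-1}}\right)^i\ll\frac{X^j}{\rho_0\cdots\rho_{j-1}}.
\end{equation}

For each $\vw\in\cS'$ we can choose $\vw_1,\ldots,\vw_j\in\cS$ in turn, with $\vw_i$ in the $2\rho_{i-1}$-cell of $\vw$ and outside the affine hull of $\vw,\vw_1,\ldots,\vw_{i-1}$. This gives $\gtrsim K$ tuples $(\vw,\vw_1,\ldots,\vw_j)$, each of which determines $\Phi$. For a given sequence $(\rho_i)$ there are $O(\#\cP(\rho_0\cdots\rho_{j-1})^s)$ possible tuples. By~\eqref{eq:mink}, the total number of tuples is thus $\lesssim\#\cP(X^j/K)^s$, and the result follows.
\end{proof}

\subsection{Linear dependencies between rows}

From now on we fix $n\ge3$ and $d\ne0$, and we put
\[
m=n-1.
\]
A \emph{frame} is an ordered tuple $W=(\vv_1,\ldots,\vv_m)$ of linearly independent vectors in $\cX^n$, which we call its rows. We write
\[
L(W)=\Span(\vv_1,\ldots,\vv_m),\qquad
H(W)=\{\vw\in\R^n:~\det(\vv_1,\ldots,\vv_m,\vw)=d\}.
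\]
Thus $H(W)$ is a translate of $L(W)$ which misses the origin. We also put
\begin{align*}
\ell(W)&=\#\left(L(W)\cap\cX^n\right),\\
\ell^*(W)&=\max_{1\le i\le m}\#\left\{\vv\in\cX^n:~\vv-\vv_i\in\Span(\vv_l:~l\ne i)\right\}.
\end{align*}

The next two lemmas bound these quantities on average. For $n=3$, the first is essentially the bound on collinear triples of Elekes and Ruzsa~\cite{ER}.

\begin{lemma}\label{lem:sing}
Summing over all frames, we have
\[
\sum_W\ell(W)\le D_n(\cX,0)\lesssim X^{mn+1}.
\]
\end{lemma}

\begin{proof}
The first inequality is clear. There are $O(X^{mn})$ matrices with a zero in every column. For the other singular matrices, fix a column with non-zero entries $y_1,\ldots,y_n$, in $O(X^n)$ ways. Divide the $i$-th row by $y_i$ and delete this column. The rows become $n$ affinely dependent points of $\cU^m$, where $\cU=\bigcup_i y_i^{-1}\cX$. They span a $j$-flat with $j\le m-1$.

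By Lemma~\ref{lem:flats}, the spanned $j$-flats containing between $K$ and $2K$ points of $\cU^m$ account for $\lesssim X^{m(j+1)}K^{-n}\cdot K^n\le X^{m^2}$ such tuples. We sum over $j$ and dyadic $K$, and note that $n+m^2=mn+1$.
\end{proof}

\begin{lemma}\label{lem:diff}
Summing over all frames, we have
\[
\sum_W\ell^*(W)\lesssim X^{mn}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to count the $n\times n$ matrices over $\cX$ with rows $\vv_1,\ldots,\vv_{m-1},\vv,\vv_m$, where the first $m-1$ rows are independent and
\[
\vv=\alpha_1\vv_1+\ldots+\alpha_{m-1}\vv_{m-1}+\vv_m
\]
for some, necessarily unique, $\alpha\in\R^{m-1}$. For $b\in\cX$ let
\[
\cS(\alpha,b)=\{(\vc,c')\in\cX^{m-1}\times\cX:~c'=\langle\alpha,\vc\rangle+b\}.
\]
Every column has the form $(\vc,c',b)$ with $(\vc,c')\in\cS(\alpha,b)$, and the $n$ vectors $\vc$ span $\R^{m-1}$.

To each $\alpha$ that occurs we can assign an integer $0\le i\le m-1$ and dyadic numbers $K$ and $B\le X$ with two properties. First, for at least $B$ values of $b$, which we call \emph{good}, the set $\cS(\alpha,b)$ has at least $K$ elements and spans an $i$-flat. Second,
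\[
\sum_{b\in\cX}\#\cS(\alpha,b)\lesssim BK.
\]
Let $N$ be the number of matrices with a given triple $(i,K,B)$. We count the pairs consisting of such a matrix and a good $b$. There are at least $BN$ of them.

By Lemma~\ref{lem:flats}, there are $\lesssim X^{m(i+1)}K^{-n}$ choices for the affine hull $\Phi$ of $\cS(\alpha,b)$. The direction of $\Phi$ determines the linear form $\langle\alpha,\cdot\rangle$ on an $i$-dimensional subspace of $\R^{m-1}$. The vectors $\vc$ of some $m-1-i$ columns span a complement of this subspace. We choose these columns in $O(X^{n(m-1-i)})$ ways. Now $\alpha$ is determined, and $\Phi$ then determines $b$. Each of the remaining $i+2$ columns has $\lesssim BK$ possibilities. Hence
\[
N\lesssim B^{-1}X^{m(i+1)+n(m-1-i)}K^{-n}(BK)^{i+2}
=X^{mn}(B/X)^{i+1}K^{i+2-n}.
\]
This is at most $X^{mn}$, since $i+2\le n$.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\cP\subseteq\cX^n$, and let $\cW\subseteq\cP^m$ be a set of frames such that $\#(L(W)\cap\cP)\le\lambda$ and $\ell^*(W)\le\lambda^*$ for all $W\in\cW$. Let $u\ge0$.
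\begin{itemize}
\item[(i)] A given $u$-dimensional subspace lies in $L(W)$ for $O(X^{n(m-u)}\lambda^u)$ frames $W\in\cW$.
\item[(ii)] A given $(u+1)$-flat lies in $H(W)$ for $O(X^{n(m-u-1)}\lambda^u\lambda^*)$ frames $W\in\cW$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), some $m-u$ rows span $L(W)$ together with the given subspace. Once these are chosen, each other row has at most $\lambda$ possibilities.

In (ii), some $m-u-1$ rows span $L(W)$ together with the direction of the flat. Once these are chosen, $L(W)$ and $H(W)$ are determined. We choose $u$ further rows in at most $\lambda^u$ ways. Since $d\ne0$, the hyperplane $H(W)$ determines the linear form $\det(\vv_1,\ldots,\vv_m,\cdot)$. So any two choices of the last row differ by an element of the span of the other rows, and there are at most $\lambda^*$ choices.
\end{proof}

\subsection{Hyperplanes through two flats}\label{sec:two}

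The first lemma is a linear-algebraic form of the degree reduction argument of Guth and Katz~\cite{GK}. For related arguments with flats, see~\cite{TYZ}.

\begin{lemma}\label{lem:reduce}
Let $\cE\subseteq\cF_1\times\cF_2$ be a bipartite graph with $\#\cF_1,\#\cF_2\le M$, and let $f$ be a map from $\cE$ to a vector space. Suppose that, for every vertex, the values of $f$ on the edges at this vertex span a space of dimension at most $R$. Then for every integer $q\ge0$ there is a subspace of dimension at most $qR$ which contains $f(e)$ for all but at most $M^2R/(q+1)$ edges $e$.
\end{lemma}

\begin{proof}
Choose $a_1,\ldots,a_{q+1}\in\cF_1$ independently and uniformly at random. Let $V$ be spanned by the values of $f$ on all edges at $a_1,\ldots,a_q$, so that $\dim V\le qR$.

Fix $b\in\cF_2$. Call an index $i$ exceptional if $(a_i,b)\in\cE$ and $f(a_i,b)$ is not in the span of the vectors $f(a_l,b)$ with $l\ne i$ and $(a_l,b)\in\cE$. Exceptional indices give linearly independent vectors, so there are at most $R$ of them. By symmetry, $q+1$ is exceptional with probability at most $R/(q+1)$. It is exceptional whenever $(a_{q+1},b)\in\cE$ and $f(a_{q+1},b)\notin V$. As $a_{q+1}$ is independent of $V$, the expected number of edges $e$ at $b$ with $f(e)\notin V$ is at most $MR/(q+1)$. It remains to sum over $b$.
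\end{proof}

We now construct a map to which this lemma can be applied. The lower bound in (ii) below uses random sampling in the manner of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:rank}
Let $\cW$ be a set of frames with $\ell(W)\le\lambda$, where $1\le\lambda\le X^n$, and put $r=\lfloor X^n/\lambda\rfloor$. Suppose that to each $W\in\cW$ is assigned a subspace $U(W)\subseteq L(W)$ of the same dimension $u\ge1$. Then one can attach to each of these subspaces $U$ a vector $f(U)$ in a fixed real vector space, in such a way that:
\begin{itemize}
\item[(i)] for every subspace $\varphi$ of dimension $j\le u$, the vectors $f(U)$ with $U\supseteq\varphi$ span a space of dimension at most $(r+1)^{u-j}$;
\item[(ii)] for every $\cW'\subseteq\cW$, the vectors $f(U(W))$ with $W\in\cW'$ span a space of dimension $\gg\#\cW'\,X^{-n(m-u)}\lambda^{-u}$.
\end{itemize}
\end{lemma}

\begin{proof}
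Fix a basis $\vb_1,\ldots,\vb_u$ of each $U$. For a linear map $\pi:\R^n\to\R^{u+1}$, define $\nu_\pi(U)\in\R^{u+1}$ by
\[
\langle\nu_\pi(U),\vt\rangle=\det(\pi\vb_1,\ldots,\pi\vb_u,\vt),\qquad\vt\in\R^{u+1},
\]
and put $f_\pi(U)=\nu_\pi(U)^{\otimes r}$. We take $f=f_\pi$, where the entries of $\pi$ are algebraically independent over the field generated by the coordinates of all the chosen bases.

Let $U\supseteq\varphi$. If $\pi$ is not injective on $\varphi$, then $\nu_\pi(U)=0$. Otherwise $\nu_\pi(U)$ lies in the space $\pi(\varphi)^\perp$ of dimension $u-j+1$, whose $r$-th symmetric power has dimension $\binom{r+u-j}{u-j}\le(r+1)^{u-j}$. This proves (i).

The coordinates of $f_\pi(U)$ are polynomials in the entries of $\pi$. So a minor of the matrix $(f_\pi(U(W)))_{W\in\cW'}$ is non-zero if it is non-zero after replacing $\pi$ by some other map $\pi_0$. It therefore suffices to prove (ii) for one map $\pi_0$, which may depend on $\cW'$.

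For each $W$, some $m-u$ of its rows span a complement of $U(W)$ in $L(W)$. Hence there is a set $\cW''\subseteq\cW'$ with $\#\cW''\gg\#\cW'X^{-n(m-u)}$ on which these rows and their positions are constant. Call the other $u$ rows \emph{free}. Let $\pi_0$ be a surjection whose kernel is spanned by the constant rows, and write $\nu_W=\nu_{\pi_0}(U(W))$. For $W\in\cW''$ we have $\pi_0(U(W))=\pi_0(L(W))$, so $\nu_W\ne0$ and
\begin{equation}\label{eq:nu}
\langle\nu_W,\pi_0\vv\rangle=0\quad\Longleftrightarrow\quad\vv\in L(W).
\end{equation}

Form $\cY\subseteq\cX^n$ by including each point independently with probability $p=1/(4\lambda)$. Call $W\in\cW''$ \emph{good} if $\cY\cap L(W)$ is exactly the set of its free rows and $\#(\cY\setminus L(W))\le r$. Condition on the free rows being in $\cY$. By Markov's inequality, each of the two requirements then fails with probability at most $1/4$. So $W$ is good with probability at least $p^u/2$. Hence, for some $\cY$, there are $\gg\lambda^{-u}\#\cW''$ good frames with pairwise distinct sets of free rows.

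For each of these frames consider the form
\[
P_W(\vt)=\langle\vt,\nu_W\rangle^{r-\#(\cY\setminus L(W))}\prod_{\vv\in\cY\setminus L(W)}\langle\vt,\pi_0\vv\rangle
\]
of degree $r$. By~\eqref{eq:nu}, $P_W(\nu_W)\ne0$. If $W'$ is another of these frames, then one of its free rows lies in $\cY\setminus L(W)$, so $P_W(\nu_{W'})=0$. Since $P_W(\vt)$ is a linear function of $\vt^{\otimes r}$, the corresponding vectors $\nu_W^{\otimes r}$ are linearly independent. This proves (ii).
\end{proof}

The following estimate is our main tool.

\begin{lemma}\label{lem:two}
Let $x_1\ne x_2$ be real numbers, let $j\ge1$, and let $\cF$ be a family of $M$ flats of dimension $j$ in $\R^m$. Let $\cW$ be a set of frames with $\ell(W)\le\lambda\le X^n$ and $\ell^*(W)\le\lambda^*$. Suppose that for every $W\in\cW$ there are $A_1,A_2\in\cF$ such that $H(W)$ contains both $A_1\times\{x_1\}$ and $A_2\times\{x_2\}$. Then
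\[
(\#\cW)^2\ll X^{n(2m-2j-1)}\lambda^{2j}\lambda^*M^2.
\]
\end{lemma}

\begin{proof}
Choose one such pair $(A_1,A_2)$ for each $W$. Let $U(W)\subseteq L(W)$ be the sum of the directions of $A_1\times\{x_1\}$ and $A_2\times\{x_2\}$. At the cost of a constant factor, we may assume that all $U(W)$ have the same dimension $u\ge j$. Let $\cE\subseteq\cF\times\cF$ be the set of chosen pairs.

Since $x_1\ne x_2$, the two flats together span a $(u+1)$-flat in $H(W)$. By Lemma~\ref{lem:fibre}(ii), each edge of $\cE$ is chosen for at most
\[
\mu\ll X^{n(m-u-1)}\lambda^u\lambda^*
\]
frames. The space $U(W)$ depends only on the edge, so the map $f$ of Lemma~\ref{lem:rank} is a function on $\cE$. By part (i) of that lemma, it satisfies the hypothesis of Lemma~\ref{lem:reduce} with $R\ll(X^n/\lambda)^{u-j}$.

We apply Lemma~\ref{lem:reduce} with $q=\lfloor2\mu M^2R/\#\cW\rfloor$. It shows that for at least half of the frames, $f(U(W))$ lies in one subspace of dimension at most $2\mu M^2R^2/\#\cW$. Comparing this with Lemma~\ref{lem:rank}(ii), we obtain
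\[
(\#\cW)^2\ll X^{n(m-u)}\lambda^u\cdot X^{n(m-u-1)}\lambda^u\lambda^*\cdot M^2(X^n/\lambda)^{2(u-j)}.
\]
The parameter $u$ cancels, and the result follows.
\end{proof}

\subsection{Sets of large multiplicative energy}

The two results below are needed only for $n=3$. The idea of combining them goes back to Chang~\cite{Chang}; see also Mudgal~\cite{Mud}. For a finite set $\cY\subseteq\R^*$, let $\E(\cY)$ be the number of solutions to $y_1y_2=y_3y_4$ in $\cY$.

\begin{lemma}\label{lem:PFR}
If $T\ge2$ and $\E(\cY)\ge(\#\cY)^3/T$, then some subgroup of $\R^*$ of rank $O(\log T)$ contains $\gg T^{-O(1)}\#\cY$ elements of $\cY$.
\end{lemma}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem~\cite[Section~2.5]{TaoVu} gives $\cY'\subseteq\cY$ with $\#\cY'\gg T^{-O(1)}\#\cY$ and $\#(\cY'\cY')\le T^{O(1)}\#\cY'$. We may assume that all elements of $\cY'$ have the same sign. Their absolute values generate a group isomorphic to some $\Z^D$. By the theorem of Gowers, Green, Manners and Tao~\cite[Theorem~1.3]{GGMT}, a set $\cU\subseteq\Z^D$ with $\#(\cU+\cU)\le K\#\cU$ has a subset of size at least $K^{-O(1)}\#\cU$ and of affine dimension $O(\log K)$. The result follows.
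\end{proof}

The next lemma is due to Evertse, Schlickewei and Schmidt~\cite[Theorem~1.1]{ESS}.

\begin{lemma}\label{lem:ESS}
Let $\Gamma\subseteq(\R^*)^s$ be a subgroup of rank $r$, and let $a_1,\ldots,a_s\in\R^*$. The equation $a_1z_1+\ldots+a_sz_s=1$ has at most $\exp((6s)^{3s}(r+1))$ solutions $\vz\in\Gamma$ for which no non-empty subsum on the left vanishes.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:sing} settles the case of determinant zero for every $n$, so we fix $d\ne0$. Permuting rows or columns changes at most the sign of $d$, and all our bounds are uniform in $d$.

\subsection{The case of $n=3$}

We begin with a bound which improves when the rows are restricted.

\begin{lemma}\label{lem:three}
Let $\cP,\cQ\subseteq\cX^3\setminus\{\mathbf 0\}$, and suppose that no line through the origin contains more than $t\ge1$ points of $\cP$. The number $N$ of matrices of determinant $d$ with the first two rows in $\cP$ and the third row in $\cQ$ satisfies
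\[
N\lesssim X^6(t\,\#\cQ)^{1/4}.
\]
\end{lemma}

\begin{proof}
We first claim that for $\lambda\ge t$,
\begin{equation}\label{eq:tail}
\#\{\text{frames }W\in\cP^2:~\#(L(W)\cap\cP)\ge\lambda\}\lesssim X^6(t/\lambda)^{1/2}.
\end{equation}
It suffices to count the frames with $\lambda\le\#(L(W)\cap\cP)<2\lambda$. We may assume that $\lambda\le X^2$, and that $\lambda/(t\log X)$ exceeds a large constant, since the claim is otherwise trivial.

View $\cP$ as a multiset in the projective plane, and sort its points by their dyadic multiplicity $t'\le t$. The class of $t'$ has at most $X^3/t'$ points. Each plane $L(W)$ in question gives a line containing $\gg\lambda/(t'\log X)$ points of some class. By Lemma~\ref{lem:ST}(i), there are $\lesssim X^6t\lambda^{-3}+X^3\lambda^{-1}$ such lines. Each of them comes from at most $4\lambda^2$ frames. Since $t\le\lambda\le X^2$, this gives~\eqref{eq:tail}.

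By dyadic pigeonholing, there are $K$, $j$ and a set $\cW\subseteq\cP^2$ of $X^6/Q$ frames, for some $Q\ge1$, such that $N\lesssim X^6K/Q$ and each set $H(W)\cap\cQ$ with $W\in\cW$ has at least $K$ points and spans a $j$-flat. If $j=0$, then $K=1$ and we are done. Let $j\in\{1,2\}$.

By~\eqref{eq:tail} and Lemma~\ref{lem:diff}, at least half of these frames satisfy
\[
\#(L(W)\cap\cP)\lesssim tQ^2\mand\ell^*(W)\lesssim Q.
\]
Lemmas~\ref{lem:flats} and~\ref{lem:fibre}(ii) now give
\[
X^6/Q\lesssim\#\cQ\,X^{3j}K^{-4}\cdot X^{3(2-j)}(tQ^2)^{j-1}Q.
\]
Hence $(K/Q)^4\lesssim t\,\#\cQ$, as required.
\end{proof}

We can always take $t=X$ in Lemma~\ref{lem:three}. In particular, $\lesssim X^{27/4}$ matrices of determinant $d$ have a zero entry, so we may assume that $0\notin\cX$.

Let $\eps>0$ be a small absolute constant, and let $X$ be large. As long as the remaining part $\cY$ of $\cX$ has $\E(\cY)>X^{3-\eps}$, we have $\#\cY\ge X^{1-\eps/3}$, and we remove from $\cY$ the subset given by Lemma~\ref{lem:PFR} with $T=X^\eps$. This yields a partition $\cX=\cX_1\cup\cX_2$, where $\E(\cX_2)\le X^{3-\eps}$ and $\cX_1$ is covered by $X^{O(\eps)}$ groups of rank $O(\eps\log X)$.

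First we count the matrices with a row in $\cX_1^3$, say the third row $(z_1,z_2,z_3)$. If $\omega_1,\omega_2,\omega_3$ are its cofactors, then
\[
\omega_1z_1+\omega_2z_2+\omega_3z_3=d.
\]
There are three possibilities.
\begin{itemize}
\item No subsum vanishes. By Lemma~\ref{lem:ESS}, there are $X^{O(\eps)}$ third rows for each frame, hence $X^{6+O(\eps)}$ matrices.
\item A subsum of two terms vanishes, say $\omega_1z_1+\omega_2z_2=0$. For each $z_3$, the equation $\omega_3=d/z_3$ leaves $O(X^{8/3})$ choices for the upper left $2\times2$ block, by Lemma~\ref{lem:ST}(i). This block is non-singular, so $\omega_1z_1+\omega_2z_2=0$ is a non-trivial bilinear equation in the other four entries. We get $O(X^{1+8/3+3})=O(X^{20/3})$ matrices.
\item Exactly one cofactor vanishes, say $\omega_1$. There are $O(X^5)$ such frames, at most $X$ choices of $z_1$, and $X^{O(\eps)}$ choices of $(z_2,z_3)$ by Lemma~\ref{lem:ESS}. We get $X^{6+O(\eps)}$ matrices.
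\end{itemize}
For small $\eps$, the total is $O(X^{20/3})$.

In the remaining matrices, all rows belong to the set $\cP_0$ of vectors with an entry in $\cX_2$. By the Cauchy inequality, the equation $v_1v_2'=v_1'v_2$ has at most $\E(\cX_2)^{1/4}\E(\cX)^{3/4}\le X^{3-\eps/4}$ solutions in $\cX$ with $v_1\in\cX_2$. Hence $\cP_0$ contains $O(X^{4-\eps/4})$ pairs of proportional vectors.

Let $\cQ$ be the set of vectors in $\cP_0$ which are proportional to more than $X^{1-\eps/8}$ vectors of $\cP_0$. Then $\#\cQ\ll X^{3-\eps/8}$. For matrices with a row in $\cQ$ we apply Lemma~\ref{lem:three} with $t=X$. For matrices with all rows in $\cP_0\setminus\cQ$ we apply it with $t=X^{1-\eps/8}$. Both bounds are $\lesssim X^{7-\eps/32}$.

Thus $D_3^*(\cX)\ll X^{7-\eta}$ for some absolute $\eta>0$. Together with Lemma~\ref{lem:sing}, this also gives $D_3(\cX)\lesssim X^7$.

\subsection{The case of $n\ge4$: Slicing}\label{sec:slice}

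A non-singular matrix has a non-zero cofactor in its last row. After permuting columns, it suffices to bound the number $N$ of matrices of determinant $d$ whose upper left $m\times m$ minor is non-zero. For the corresponding frames, $H(W)$ is the graph of an affine function on $\R^m$.

For $x\in\cX$, let
\[
\cS_x(W)=\{\vz\in\cX^m:~(\vz,x)\in H(W)\},
\]
and let $A_x(W)\subseteq\R^m$ be its affine hull. Thus $N=\sum_W\sum_x\#\cS_x(W)$. We sort the non-empty sets $\cS_x(W)$ by dyadic size and by dimension, and keep the class that contributes most. We then sort the frames dyadically by their number of slices in this class.

This gives integers $j$, $K$ and $B\le X$, and a set $\cW$ of $X^{mn}/Q$ frames, for some $Q\ge1$, with the following properties. For each $W\in\cW$ there are at least $B$ values of $x$, which we call \emph{rich}, such that
\[
\#\cS_x(W)\ge K\mand\dim A_x(W)=j.
\]
Moreover,
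\begin{equation}\label{eq:Theta}
N\lesssim X^{n^2-n+1}\varTheta,\qquad\text{where}\quad\varTheta=\frac{BK}{XQ}.
\end{equation}
By Lemmas~\ref{lem:sing} and~\ref{lem:diff}, after discarding at most half of $\cW$ and adjusting $Q$, we may assume that
\begin{equation}\label{eq:lambda}
\lambda=\max_{W\in\cW}\ell(W)\lesssim XQ\mand\lambda^*=\max_{W\in\cW}\ell^*(W)\lesssim Q.
\end{equation}

Let $\cF$ be the family of $j$-flats in $\R^m$ which are spanned by $\cX^m$ and contain at least $K$ of its points. It contains $A_x(W)$ for every rich $x$. By Lemma~\ref{lem:flats},
\begin{equation}\label{eq:M}
M=\#\cF\lesssim X^{m(j+1)}K^{-n}.
\end{equation}

Suppose that $\cG$ is a family of $i$-flats in $\R^n$, with $i\ge1$, and that $H(W)$ contains a member of $\cG$ for $\gg\#\cW$ frames $W\in\cW$. Then Lemma~\ref{lem:fibre}(ii) and~\eqref{eq:lambda} give
\begin{equation}\label{eq:G}
\#\cG\gtrsim X^{mi+1}Q^{-i-1}.
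\end{equation}

If $j=0$, then $K=1$ and $\varTheta\le1$. If $j\ge1$, we apply~\eqref{eq:G} to the $XM$ flats $A\times\{x\}$ with $A\in\cF$ and $x\in\cX$. With~\eqref{eq:M}, this gives $K^n\lesssim X^mQ^{j+1}$. Hence $K\lesssim XQ$, that is, $\varTheta\lesssim B$. We may therefore assume that $j\ge1$ and $B\ge8$. Then $H(W)$ is the graph of a non-constant function, so
\[
1\le j\le m-1.
\]

\subsection{The case of $n\ge5$}

Each $W\in\cW$ has at least $B^2/2$ ordered pairs of distinct rich values. So some $x_1\ne x_2$ are both rich for $\gg(B/X)^2X^{mn}/Q$ frames. We apply Lemma~\ref{lem:two} to these frames. By~\eqref{eq:lambda} and~\eqref{eq:M},
\[
(B/X)^4X^{2mn}Q^{-2}\lesssim X^{n(2m-2j-1)}(XQ)^{2j}\,Q\,X^{2m(j+1)}K^{-2n}.
\]
Since $m=n-1$, this simplifies to
\[
(B/X)^4K^{2n}\lesssim X^{n-2}Q^{2j+3}.
\]
Now $B\le X$, $Q\ge1$ and $2j+3\le2n$, so $\varTheta^{2n}\lesssim X^{n-2}$. By~\eqref{eq:Theta},
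\[
N\lesssim X^{n^2-n+3/2-1/n},
\]
as required.

\subsection{The case of $n=4$}

Here $m=3$ and $j\in\{1,2\}$, and we can use all the rich slices at once. We have to show that $\varTheta\lesssim X^{1/8}$. By~\eqref{eq:G} with $i=3$,
\begin{equation}\label{eq:hyp}
\#\{H(W):~W\in\cW'\}\gtrsim X^{10}Q^{-4}
\end{equation}
for every $\cW'\subseteq\cW$ with $\#\cW'\gg\#\cW$.

Let $E(W)=\{\vz\in\R^3:~(\vz,0)\in L(W)\}$. This is a plane, and it contains the direction of each $A_x(W)$. For a plane $E\subseteq\R^3$ through the origin, let $\cF_E$ consist of the members of $\cF$ whose direction lies in $E$.

Take any $\cF'\subseteq\cF_E$, and consider the frames with $E(W)=E$ such that $A_x(W)\in\cF'$ for at least $B/2$ rich values $x$. We claim that these frames give
\begin{equation}\label{eq:lines}
O\left(X^2B^{-3}(\#\cF')^2\right)
\end{equation}
distinct hyperplanes $H(W)$. Indeed, let $\cR$ be the image of $\cF'$ in $\R^3/E\cong\R$. Each such hyperplane is the preimage of a line in $(\R^3/E)\times\R$ which contains at least $B/2$ points of $\cR\times\cX$. These points have distinct first coordinates, because $H(W)$ is a graph. So if there is any such hyperplane, then $X\#\cR\gg B^2$, and the first term in Lemma~\ref{lem:ST}(i) dominates. This gives~\eqref{eq:lines}.

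Suppose first that $j=2$. Then $\sum_E\#\cF_E=M\lesssim X^9K^{-4}$. By Lemma~\ref{lem:fibre}(i), each $E$ equals $E(W)$ for $O(X^4\lambda^2)$ frames. Hence at least half of the frames satisfy
\[
\#\cF_{E(W)}\ll MX^4\lambda^2/\#\cW\lesssim MX^{-6}Q^3.
\]
Summing~\eqref{eq:lines} over the corresponding planes $E$ and using~\eqref{eq:hyp}, we get
\begin{equation}\label{eq:four}
X^{10}Q^{-4}\lesssim X^2B^{-3}\cdot MX^{-6}Q^3\cdot M\lesssim X^{14}B^{-3}K^{-8}Q^3.
\end{equation}
Therefore $\varTheta^8\lesssim B^5X^{-4}\le X$.

Now let $j=1$, so that $M\lesssim X^6K^{-4}$. Form $\cF_E'$ by removing from $\cF_E$ the lines of one most frequent direction. Every line of $\cF_E'$ is non-parallel to at least $\#\cF_E'$ lines of $\cF_E$, and two non-parallel lines determine $E$. Thus
\[
\sum_E(\#\cF_E')^2\le M^2.
\]
Suppose that at least half of the frames have $A_x(W)\in\cF'_{E(W)}$ for at least $B/2$ rich values $x$. Then~\eqref{eq:hyp} and~\eqref{eq:lines} give
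\[
X^{10}Q^{-4}\lesssim X^2B^{-3}M^2\lesssim X^{14}B^{-3}K^{-8},
\]
and we conclude as after~\eqref{eq:four}.

Otherwise, for at least half of the frames, at least $B/2$ of the lines $A_x(W)$ with $x$ rich have a common direction $\varphi=\varphi(W)$. Let $\cF_\varphi$ be the set of lines of $\cF$ with direction $\varphi$. By Lemma~\ref{lem:fibre}(i), each $\varphi$ arises from $O(X^8\lambda)$ frames. So we can keep $\gg\#\cW$ frames for which
\[
B/2\le\#\cF_{\varphi(W)}\ll MX^8\lambda/\#\cW\lesssim MX^{-3}Q^2.
\]
Regard $\cF_\varphi\times\cX$ as a set of points in $(\R^3/\varphi)\times\R\cong\R^3$. Each remaining $H(W)$ is the preimage of a plane containing at least $B/2$ of these points. Call the frame \emph{degenerate} if more than half of the points on this plane are collinear.

For a degenerate frame, the preimage of that line is a $2$-flat in $H(W)$. This flat is spanned by $\cX^4$ and contains at least $BK/4$ of its points. If at least half of the remaining frames are degenerate, then Lemma~\ref{lem:flats} and~\eqref{eq:G} give
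\[
X^7Q^{-3}\lesssim X^{12}(BK)^{-5},
\]
so $\varTheta\lesssim1$.

If not, we apply Lemma~\ref{lem:ST}(ii) to each set $\cF_\varphi\times\cX$. Its first term dominates, since $X\#\cF_\varphi\gg B^2$. Using~\eqref{eq:hyp} and $\sum_\varphi\#\cF_\varphi=M$, we find that
\[
X^{10}Q^{-4}\lesssim X^3B^{-4}(MX^{-3}Q^2)^2M\lesssim X^{15}B^{-4}K^{-12}Q^4.
\]
Hence $\varTheta^{12}\lesssim B^8X^{-7}\le X$.

In all cases $\varTheta\lesssim X^{1/8}$, and~\eqref{eq:Theta} gives $N\lesssim X^{13+1/8}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Comments}

\subsection{Conjectured estimate}\label{sec:conj}

We expect that the example~\eqref{eq:lower} is essentially extremal.

\begin{conj}\label{conj:main}
For every $n\ge3$ and every set $\cX\subseteq\R$ of cardinality $X$, we have $D_n(\cX)\le X^{n^2-n+1+o(1)}$.
\end{conj}

Our results give this for $n=3$, and for determinant zero in every dimension. For $n\ge4$ and $d\ne0$ it remains open.

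One source of loss is visible in~\eqref{eq:lines}. There we count rich lines in $\cR\times\cX$ without using that our lines have many different slopes. Taking this into account is a sum-difference problem of the kind studied by Katz and Tao~\cite{KT}, but with an arbitrary set of slices. We have no suitable estimate for it.

\subsection{Further questions}

The case of an interval shows that the exponent for $D_n^*(\cX)$ is at least $n^2-n$. It is natural to ask whether this is the true value for $n\ge3$. The recent counterexamples to the sum-product conjecture over $\R$ in~\cite{BSSZ} call for some caution here. It would already be interesting to obtain a reasonable numerical value of $\eta$ in Theorem~\ref{thm:main}.

Lemmas~\ref{lem:reduce} and~\ref{lem:rank} make no essential use of the ordering of $\R$. So a version of Lemma~\ref{lem:flats} over another field would extend the bound for $n\ge5$ to that field.

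\end{document}
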